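# A short proof of the atomic decomposition of Bergman spaces on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Ólafsson proved that translates of any nonzero smooth vector of the holomorphic discrete series give atomic decompositions of weighted Bergman spaces on a bounded symmetric domain. We give a direct proof in their full range of parameters, using a Schur test, the mean value property and one Riemann sum. The atom need only be continuous up to the boundary, or even just bounded. A separate short argument gives their wavelet characterization for all weights, which proves their conjecture on its range.

## 1. Results

Let $D\subset\mathbb C^n$ be an irreducible bounded symmetric domain in its Harish-Chandra realization, with rank $r$, genus $g$ and structure constant $a$. Put $\delta=(r-1)a/2$. Let $G$ be the identity component of $\operatorname{Aut}(D)$, or a connected finite cover of it. Write the normalized Bergman kernel as $h(z,w)^{-g}$, and set $h(z)=h(z,z)$ for $z\in D$ and $h(x)=h(x0)$ for $x\in G$.

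For $\alpha>g-1$ let $d\mu_\alpha=c_\alpha h^{\alpha-g}dz$, normalized to be a probability measure. The Bergman space $A^p_\alpha$ consists of the holomorphic functions in $L^p_\alpha=L^p(D,\mu_\alpha)$. Throughout,
$$1\le p<\infty,\qquad \alpha,\gamma>g-1,\qquad \beta=\alpha-\gamma p/2 .$$
For $x\in G$ define
$$k_x(z)=h(x)^{\gamma/2}h(z,x0)^{-\gamma},\qquad \pi(x)f(z)=k_x(z)\,f(x^{-1}z).$$
The function $k_x$ is a unimodular constant times $J(x^{-1},\cdot)^{\gamma/g}$, where $J$ is the complex Jacobian. So $\pi$ is the holomorphic discrete series $\pi_\gamma$ with a particular choice of phases. This choice affects none of the statements below.

Put $L^p_\beta(G)=L^p(G,h^\beta dx)$. Given a sequence $(x_i)$ in $G$, let $\ell^p_\beta$ be the space with norm $(\sum_i|c_i|^ph(x_i)^\beta)^{1/p}$. The sequence is *$U$-dense* if the sets $x_iU$ cover $G$. It is *separated* if the sets $x_iV$ are disjoint for some neighbourhood $V$ of the identity. Separated $U$-dense sequences exist for every neighbourhood $U$ of the identity: choose $V$ with $VV^{-1}\subset U$ and take a maximal disjoint family of sets $x_iV$.

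**Theorem A.** *Assume that*
$$g-1+(p-1)\delta<\alpha<g-1+p(\gamma-g+1)-\delta. \tag{R}$$
*Let $\psi\neq0$ be holomorphic on $D$ and continuous on $\overline D$. There is a neighbourhood $U$ of the identity such that the following hold for every separated $U$-dense sequence $(x_i)$.*

*(a) For $c\in\ell^p_\beta$, the series $\sum_ic_i\pi(x_i)\psi$ converges unconditionally in $A^p_\alpha$, and its sum has norm at most $C\|c\|_{\ell^p_\beta}$.*

*(b) There is a bounded linear map $\lambda:A^p_\alpha\to\ell^p_\beta$ such that $f=\sum_i\lambda_i(f)\,\pi(x_i)\psi$ for all $f\in A^p_\alpha$.*

*In particular, $\|\lambda(f)\|_{\ell^p_\beta}\asymp\|f\|_{A^p_\alpha}$.*

The interval in (R) is nonempty exactly when $\gamma>g-1+\delta$.

Write $f=\sum_mf_m$ for the homogeneous expansion of a holomorphic function. Let $S_\gamma$ be the space of those $f$ for which $\|f_m\|_{A^2_\gamma}$ decreases faster than every power of $m$. Let $S_\gamma^*$ be the space of those for which it grows at most polynomially. For $\psi\in S_\gamma$ and $f\in S_\gamma^*$, the wavelet transform is
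$$W_\psi f(x)=\sum_m\langle f_m,\pi(x)\psi\rangle ,$$
with the inner product of $A^2_\gamma$.

**Theorem B.** *Let $\alpha,\gamma>g-1$ be arbitrary and let $0\ne\psi\in S_\gamma$. Then $f\in A^p_\alpha$ if and only if $f\in S_\gamma^*$ and $W_\psi f\in L^p_\beta(G)$. Moreover, $\|f\|_{A^p_\alpha}\asymp\|W_\psi f\|_{L^p_\beta(G)}$.*

### Previous results

Decompositions into reproducing kernels, the case $\psi=1$, go back to Coifman and Rochberg [CR]. For later results on kernel atoms in tube and Siegel domains, including wider parameter ranges, see [BGN, CP]. More general atoms were obtained on the disc by Pap [Pa] and on the ball in [CGO, CDO].

For general atoms on general domains, the best result I know is the main theorem of Christensen and Ólafsson [CO, Theorem 2.3]. It gives (a) and (b) under (R) for nonzero $\psi\in S_\gamma$. (Its norm inequalities are printed without constants, but are proved up to constants.)

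Their proof identifies $S_\gamma$ with the smooth vectors using [CF], and estimates matrix coefficients. It then establishes a twisted convolution identity on distribution vectors, by means of the Kunze–Stein phenomenon and the orthogonality relations. This yields Theorem B under (R). Finally, it invokes the discretization theorem for projective coorbit spaces [CDO, Theorem 8].

I know of no other proof. The simplified coorbit theory of [VV] assumes an integrable representation. Here that means $\gamma>2(g-1)$, which (R) does not imply.

### What is new

Sections 2 and 3 prove [CO, Theorem 2.3] at full strength, with none of the steps just listed and without quoting any result of [CO]. Beyond basic facts about $D$, the only input is a scalar integral estimate of Faraut and Korányi, which [CO] also uses. Two observations replace the rest:

1. The mean of $\psi$ over rotations is the constant $\psi(0)$. So $\psi$ can be inserted directly into the classical reproducing formula.
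2. We have $|\pi(x)\phi|\le\|\phi\|_\infty|k_x|$ pointwise. So uniform continuity of $\psi$ controls the error of a Riemann sum.

The class of atoms is also larger than $S_\gamma$; see Lemma 2 and Section 5.1.

Theorem B is proved in [CO, Theorem 2.1] when $\psi$ is constant or (R) holds. It is conjectured in [CO, Remark 2.2(2)] for $g-1<\alpha<g-1+p(\gamma-g+1)$. Section 4 proves it with no upper bound on $\alpha$. Theorem A does not depend on it.

The scheme of inverting a Riemann sum by a Neumann series is due to [CR] and, on groups, to Feichtinger and Gröchenig [FG, Gr]. Lemma 1 is the classical Schur test of Forelli and Rudin [FR]; for these domains see [BT] and [CO, Theorem 3.5]. We include its proof.

## 2. Background

We use the following standard facts; see [FK, Lo].

**(D1)** $D$ is the open unit ball of a norm $|\cdot|$. The function $h(z,w)=\overline{h(w,z)}$ is a polynomial in $z,\bar w$ with no zeros on $\overline D\times D$. It satisfies $h(z,0)=1$ and $(1-|z|)^r\le h(z)\le1-|z|^2$.

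**(D2)** $G$ is unimodular, acts transitively on $D$ with compact stabilizers, and acts continuously on $\overline D$. It contains a circle group $Z$ acting by the rotations $z\mapsto e^{i\theta}z$. The measure $h^{-g}dz$ and the function $\kappa(z,w)=h(z)h(w)/|h(z,w)|^2$ are $G$-invariant.

**(D3)** The spaces $A^p_\alpha$ are Banach spaces in which point evaluations are continuous and polynomials are dense. The reproducing kernel of $A^2_\gamma$ is $h(z,w)^{-\gamma}$, and $\pi(x)$ is unitary on $A^2_\gamma$. By the chain rule, $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$ with $|\sigma(x,y)|=1$. Applying both sides to $1$ and evaluating at $0$ shows that $\sigma$ is continuous.

**(D4)** (Faraut–Korányi [FK, Theorem 4.1].) If $\delta<t<\gamma-g+1$, then
$$\int_D|h(z,w)|^{-\gamma}h(w)^{-t}\,d\mu_\gamma(w)\lesssim h(z)^{-t}\qquad(z\in D).$$

Since $h(z)=\kappa(z,0)$, invariance of $\kappa$ gives $h(x^{-1})=h(x)$. Since $h(z,w)$ is bounded, it also gives $h(xy)=\kappa(y0,x^{-1}0)\gtrsim h(x)h(y)$. Applying this to the pair $(xy,y^{-1})$ as well, we get
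$$h(y)\lesssim\frac{h(xy)}{h(x)}\lesssim h(y)^{-1}\qquad(x,y\in G). \tag{1}$$

Normalize Haar measure by $\int_G\phi(x0)\,dx=\int_D\phi\,h^{-\gamma}d\mu_\gamma$. For a function $f$ on $D$ put
$$\tilde f(x)=h(x)^{\gamma/2}f(x0).$$
We rescale the norm of $L^p_\alpha$ by a constant so that
$$\|f\|_{L^p_\alpha}^p=\int_D|f|^ph^{\alpha-\gamma}d\mu_\gamma=\|\tilde f\|^p_{L^p_\beta(G)}. \tag{2}$$

## 3. The atomic decomposition

**Lemma 1.** *Under (R), the operator $TF(z)=\int_GF(x)\,|k_x(z)|\,dx$ is bounded from $L^p_\beta(G)$ to $L^p_\alpha$.*

*Proof.* Condition (R) says exactly that $\alpha-\gamma=(p-1)t-s$ for some $s,t\in(\delta,\gamma-g+1)$. Put $\omega(x)=h(x)^{\gamma/2-t}$. By (D4), $T\omega\lesssim h^{-t}$. For $F\ge0$, Hölder's inequality therefore gives
$$(TF)^p\le(T\omega)^{p-1}\,T(F^p\omega^{1-p})\lesssim h^{-(p-1)t}\,T(F^p\omega^{1-p}).$$
Integrate against $h^{\alpha-\gamma}d\mu_\gamma$, and use Tonelli's theorem and (D4) again:
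$$\|TF\|^p_{L^p_\alpha}\lesssim\int_GF^p\omega^{1-p}\Big(\int_D|k_x|\,h^{-s}d\mu_\gamma\Big)dx\lesssim\int_GF^p\omega^{1-p}h^{\gamma/2-s}dx=\int_GF^ph^\beta dx.\qquad\square$$

### Proof of Theorem A

We may assume that $\psi(0)=1$. Indeed, by transitivity there is $u\in G$ with $(\pi(u)\psi)(0)\ne0$. Replace $\psi$ by $\pi(u)\psi$ and $x_i$ by $x_iu^{-1}$. This changes the atoms by unimodular factors, conjugates $U$ and $V$ by $u$, and by (1) gives an equivalent norm on $\ell^p_\beta$. Then rescale $\psi$.

**Step 1: a reproducing formula with $\psi$.** Let $f\in A^p_\alpha$. By Lemma 1,
$$T|\tilde f|(z)=\int_D|f(w)|\,|h(z,w)|^{-\gamma}d\mu_\gamma(w)$$
is finite for some $z$, so $f\in A^1_\gamma$. The reproducing formula extends from polynomials to $A^1_\gamma$, because $h(z,\cdot)^{-\gamma}$ is bounded for each $z\in D$. Written on $G$, it says that $f(z)=\int_G\tilde f(x)k_x(z)\,dx$, with absolute convergence.

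Now consider
$$\int_G\tilde f(x)\,k_x(z)\,\psi(x^{-1}z)\,dx .$$
For $\zeta\in Z$, the substitution $x\mapsto x\zeta$ leaves $\tilde f(x)k_x(z)$ unchanged and replaces $\psi$ by $\psi\circ\zeta^{-1}$. We may therefore replace $\psi$ by its mean over $Z$, which is $\psi(0)=1$. Hence
$$f(z)=\int_G\tilde f(x)\,\pi(x)\psi(z)\,dx\qquad(z\in D). \tag{3}$$

**Step 2: a pointwise estimate.** Put $\varepsilon=1/(2\|T\|)$. The function $(v,z)\mapsto\pi(v)\psi(z)$ is continuous on $G\times\overline D$. So there is a compact symmetric neighbourhood $U$ of the identity with
$$\|\psi-\pi(v)\psi\|_\infty\le\varepsilon\qquad(v\in U).$$
Let $(x_i)$ be separated and $U$-dense. For $x\in x_iU$, take $v=x^{-1}x_i\in U$ and apply $\pi(x)$ to $\psi-\pi(v)\psi$. Since $|\pi(x)\phi|\le\|\phi\|_\infty|k_x|$, we obtain
$$|\pi(x)\psi-\sigma_i(x)\,\pi(x_i)\psi|\le\varepsilon\,|k_x|\quad\text{on }D\qquad(x\in x_iU), \tag{4}$$
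where $\sigma_i(x)=\sigma(x,x^{-1}x_i)$. Also, $h(x)\asymp h(x_i)$ on $x_iU$ by (1), uniformly in $i$.

**Step 3: proof of (a).** Choose a compact neighbourhood $V\subset U$ of the identity such that the sets $x_iV$ are disjoint. By (4), $|\pi(x_i)\psi|\le(\|\psi\|_\infty+\varepsilon)|k_x|$ for $x\in x_iV$. Averaging over $x_iV$ and summing gives
$$\sum_i|c_i|\,|\pi(x_i)\psi|\lesssim T\Big(\sum_i|c_i|\mathbf 1_{x_iV}\Big).$$
The function in parentheses has $L^p_\beta(G)$ norm comparable to $\|c\|_{\ell^p_\beta}$. Lemma 1 now gives the norm bound in (a). Applied to tails of the series, the same bound gives unconditional convergence in $A^p_\alpha$.

**Step 4: proof of (b).** The sets $E_i=x_iU\setminus\bigcup_{j<i}x_jU$ partition $G$. Define
$$b_i(f)=\int_{E_i}\tilde f(x)\,\sigma_i(x)\,dx,\qquad Rf=\sum_ib_i(f)\,\pi(x_i)\psi .$$
Each $E_i$ has measure at most that of $U$, so Hölder's inequality and (2) give
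$$\sum_i|b_i(f)|^ph(x_i)^\beta\lesssim\sum_i\int_{E_i}|\tilde f|^ph^\beta dx=\|f\|_{A^p_\alpha}^p .$$
By (a), $R$ is a bounded operator on $A^p_\alpha$. By (3) and (4), pointwise on $D$,
$$|f-Rf|\le\sum_i\int_{E_i}|\tilde f(x)|\,\big|\pi(x)\psi-\sigma_i(x)\pi(x_i)\psi\big|\,dx\le\varepsilon\,T|\tilde f| .$$
Thus $\|I-R\|\le\varepsilon\|T\|=\frac12$, and $R$ is invertible. The functionals $\lambda_i(f)=b_i(R^{-1}f)$ satisfy (b). $\square$

### Smooth vectors are admissible

It remains to check the known fact (cf. [CF]) that functions in $S_\gamma$ are continuous on $\overline D$. Put $\rho_m=(m+1)/(m+2)$. Then $\rho_m^{-m}\le3$, and by (D1),
$$h(\rho_mz)\ge(m+2)^{-r}\qquad(z\in D). \tag{5}$$

**Lemma 2.** *If $\tau>g-1$ and $q$ is a homogeneous holomorphic polynomial of degree $m$, then $\|q\|_\infty\le9(m+2)^{r\tau}\|q\|_{L^1(\mu_\tau)}$.*

*Proof.* For $z\in D$, homogeneity, the reproducing kernel of $A^2_\tau$ and (5) give
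$$|q(z)|^2\le9|q(\rho_mz)|^2\le9\,h(\rho_mz)^{-\tau}\|q\|^2_{L^2(\mu_\tau)}\le9(m+2)^{r\tau}\|q\|_\infty\|q\|_{L^1(\mu_\tau)}.$$
Take the supremum over $z$. $\square$

For $\psi\in S_\gamma$, Lemma 2 shows that $\|\psi_m\|_\infty$ decreases rapidly, so $\sum_m\psi_m$ converges uniformly on $\overline D$. Hence Theorem A applies to $\psi$.

**This completes the proof of [CO, Theorem 2.3].** The remaining sections are not needed for it.

## 4. The wavelet characterization

We prove Theorem B. If $f\in A^p_\alpha$, then $f_m(z)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}z)e^{-im\theta}d\theta$, so $\|f_m\|_{L^1(\mu_\alpha)}\le\|f\|_{L^1(\mu_\alpha)}<\infty$. Lemma 2 then gives $f\in S_\gamma^*$. By (2), it remains to show that
$$\|W_\psi f\|_{L^p_\beta(G)}\asymp\|\tilde f\|_{L^p_\beta(G)}\qquad(f\in S_\gamma^*), \tag{6}$$
where infinite values are allowed. We bound each of the two functions by an average of right translates of the other, first for polynomials $f$.

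**Upper bound.** The idea of expressing a smooth vector through translates of a fixed vector, with rapidly decreasing weights, comes from Casselman–Wallach theory [Ca]. Here it can be done by hand. Define a positive measure $\nu$ on $D$ by
$$\int_D\Phi\,d\nu=3\sum_m\|\psi_m\|_\infty\int_D\Phi(\rho_mw)\,d\mu_\gamma(w).$$
By (5) and the rapid decrease of $\|\psi_m\|_\infty$,
$$\int_Dh^{-N}d\nu<\infty\qquad\text{for every }N. \tag{7}$$
Homogeneous polynomials of different degrees are orthogonal. So for $\phi\in A^2_\gamma$,
$$|\langle\phi,\psi\rangle|=\Big|\sum_m\rho_m^{-m}\langle\phi(\rho_m\,\cdot),\psi_m\rangle\Big|\le\int_D|\phi|\,d\nu .$$
We apply this to $\phi=\pi(x)^{-1}f$, that is, $\phi(w)=f(xw)/k_x(xw)$. Invariance of $\kappa$ gives
$$|k_x(z)|=\big(h(x^{-1}z)/h(z)\big)^{\gamma/2}. \tag{8}$$
Let $y_w\in G$ be any element with $y_w0=w$. By (8) and unitarity,
$$|W_\psi f(x)|\le\int_D|\tilde f(xy_w)|\,h(w)^{-\gamma/2}\,d\nu(w). \tag{9}$$
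The integrand does not depend on the choice of $y_w$.

**Lower bound.** Choose $u\in G$ with $d=(\pi(u)\psi)(0)\ne0$. The mean of $\pi(\zeta)\pi(u)\psi$ over $\zeta\in Z$ is the constant function $d$. Also $\langle f,\pi(x)1\rangle=\tilde f(x)$. With $d\zeta$ the Haar probability measure of $Z$, it follows that
$$|d|\,|\tilde f(x)|\le\int_Z|W_\psi f(x\zeta u)|\,d\zeta. \tag{10}$$

**Passage to $f\in S_\gamma^*$.** By Lemma 2 and (D1), there is an integer $N\ge1$ such that
$$\sum_m|f_m(z)|\lesssim\sum_m(m+1)^{N-1}|z|^m\lesssim(1-|z|)^{-N}\lesssim h(z)^{-N}.$$
Hence $\sum_m|\widetilde{f_m}(xy_w)|\lesssim h(x)^{-N}h(w)^{-N}$ by (1). Applying (9) to each $f_m$ and using (7), we also get $\sum_m|W_\psi f_m(x)|\lesssim h(x)^{-N}$. Dominated convergence therefore carries (9) and (10) from the partial sums of $\sum_mf_m$ to $f$.

**Conclusion.** By (1) and unimodularity, right translation by $y$ has norm $\lesssim h(y)^{-|\beta|/p}$ on $L^p_\beta(G)$. Apply Minkowski's integral inequality to (9), using (7), and to (10), using the compactness of $Zu$. This gives both inequalities in (6). $\square$

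For bounded $f$, (1), (7) and (9) also give $|W_\psi f|\lesssim\|f\|_\infty h^{\gamma/2}$. This proves the decay estimate expected in [CO, Remark 5.2], with no loss in the exponent.

## 5. Two complements

### 5.1. Bounded atoms

*Theorem A holds for every nonzero bounded holomorphic $\psi$.*

Choose $\eta>0$ so small that the pair $(\alpha-p\eta,\gamma-2\eta)$ still satisfies (R). This pair has the same $\beta$. Using (8), put
$$k_x^+(z)=|k_x(z)|\,h(x^{-1}z)^{-\eta}=h(z)^{-\eta}\big(h(x^{-1}z)/h(z)\big)^{\gamma/2-\eta}.$$
Lemma 1 for the new pair says that the operator $T^+$ with kernel $k_x^+(z)$ is bounded from $L^p_\beta(G)$ to $L^p_\alpha$. Moreover, $|\pi(x)\phi|\le\|h^\eta\phi\|_\infty\,k_x^+$.

As $v$ tends to the identity, $\psi-\pi(v)\psi$ stays uniformly bounded and tends to zero locally uniformly. Since $h$ vanishes on $\partial D$, it follows that $\|h^\eta(\psi-\pi(v)\psi)\|_\infty\to0$. The normalization and Step 1 use only the boundedness of $\psi$. Steps 2–4 now apply with $k_x^+$ and $T^+$ in place of $|k_x|$ and $T$.

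### 5.2. The unbounded realization

Let $\mathfrak c:\Omega\to D$ be the Cayley transform from the Siegel domain $\Omega$. Put $h_\Omega(z)=K_\Omega(z,z)^{-1/g}$, where $K_\Omega$ is the Bergman kernel, and define $A^p_\alpha(\Omega)$ with the measure $h_\Omega^{\alpha-g}dz$. The Jacobian of $\mathfrak c^{-1}$ is a constant times $h(\cdot,\xi)^{-g}$ for a point $\xi\in\partial D$ (see [Lo]). So $H=h_\Omega\circ\mathfrak c^{-1}$ is a constant times $h(\cdot)/|h(\cdot,\xi)|^2$. Write $H(x)=H(x0)$. The map $\mathcal Cf=J(\mathfrak c,\cdot)^{\gamma/g}\,f\circ\mathfrak c$ satisfies
$$\|\mathcal Cf\|^p_{A^p_\alpha(\Omega)}=\mathrm{const}\int_G|\tilde f|^pH^\beta dx .$$

*Theorems A and B, transported by $\mathcal C$, hold for $A^p_\alpha(\Omega)$, with the weight $H^\beta$ on $G$ and on sequences.* This gives the results of [CO, Section 7], with the weights there read as $H^\beta$, as the last identity requires.

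Our proofs use the weight only through (1) and Lemma 1. The lemma states that the operator
$$F\mapsto\widetilde{TF},\qquad \widetilde{TF}(y)=\int_GF(x)\,h(x^{-1}y)^{\gamma/2}dx,$$
is bounded on $L^p(G,h^\beta dx)$. This operator commutes with left translations. So the bound persists, with the same constant, when the function $h$ in the weight is replaced by a positive multiple of a left translate. The functions $H_w=h(\cdot)/|h(\cdot,w)|^2$, $w\in D$, are of this form. Likewise, (1) gives $h(y)\lesssim H_w(xy)/H_w(x)\lesssim h(y)^{-1}$ uniformly in $w$.

As $w\to\xi$, $H_w$ converges locally uniformly to a multiple of $H$, so the latter inequalities hold for $H$. The operator bound passes to the limit by Fatou's lemma for compactly supported $F\ge0$, and then for all $F\ge0$ by monotone convergence.

Finally, $H^\beta\gtrsim h^{|\beta|}$, so $\mathcal C^{-1}A^p_\alpha(\Omega)\subset A^p_{\alpha'}\subset S_\gamma^*$ for large $\alpha'$. Sections 3 and 4 therefore apply with the weight $H^\beta$.
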